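\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{ct}}
\newcommand{\gr}{\operatorname{gr}^W}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\B}{\mathsf B}
\newcommand{\D}{\mathsf D}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\YY}{\mathbb Y}
\newcommand{\TT}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomology of $\Mct_{g,n}$ in all weights and degrees]{Compactly supported cohomology of $\Mct_{g,n}$ in all weights and degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

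\begin{document}

\begin{abstract}
Bradford embedded the weight zero compactly supported cohomology of $\Mct_{g-1,n+1}$ in the weight two cohomology of $\Mct_{g,n}$. We extend this embedding to higher weights by placing cohomology classes of moduli spaces of curves at the vertices of bridgeless graphs. We use it to determine exactly the degrees in which $\Mct_{g,n}$ has rational cohomology, for $n\geq2$ and $g\geq2$ and for $n=1$ and $g\geq9$. For $n=0$ and $g\geq10$ we decide every degree but one, and we show that $\dim H_c^{2g+k}(\Mct_g)$ grows at least exponentially with $g$ for every $k\geq0$. We also prove that, for $n\geq1$, the dual of the weight zero cohomology, in all degrees, is a free module over the polynomial algebra of odd wheels.
\end{abstract}

\maketitle

\section{Introduction}

For $2g-2+n>0$, the moduli space $\Mct_{g,n}$ of curves of compact type is the complement in $\Mb_{g,n}$ of the divisor $\Delta_{\mathrm{irr}}$ of curves with a nonseparating node. We take all cohomology with rational coefficients. Bradford \cite{Bra} showed that each graded piece of the weight filtration on $H_c^\bullet(\Mct_{g,n})$ is computed by a complex of bridgeless graphs, and proved three results about the size of these groups.
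\begin{enumerate}
\item $W_0H_c^{k}(\Mct_{g-1,n+1})$ is a direct summand of $\gr_2H_c^{k+2}(\Mct_{g,n})$ \cite[Theorem~1.2]{Bra}.
\item The first nonzero group $H_c^k(\Mct_g)$ occurs for $k=2g$ \cite[Theorem~1.5]{Bra}.
\item Monomials in the odd wheel graphs are linearly independent in the dual of $W_0H_c^{2g}(\Mct_g)$ \cite[Theorem~1.6]{Bra}.
\end{enumerate}
The first concerns a single weight and the other two a single degree. In this paper we remove these restrictions. Our tool is the insertion of a compactly supported class into a vertex of a bridgeless graph.

\subsection{Graph complexes in higher weight}

Our first theorem extends (1) to every even weight up to $2g$. The symmetric group $S_j$ permutes the last $j$ markings.

\begin{theorem}\label{thm:lambda}
Let $1\leq j\leq g$, with $(g-j,n+j)$ stable. For every $k$,
$$
W_0H_c^k\bigl(\Mct_{g-j,n+j}\bigr)^{S_j}\otimes\QQ(-j)
$$
is canonically a direct summand of $\gr_{2j}H_c^{k+2j}(\Mct_{g,n})$.
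\end{theorem}

For $j=1$ this is Bradford's summand, now with a canonical complement. That summand comes from the generator of $H_c^2(\M_{1,1})$. Our second theorem replaces the generator by classes of arbitrary genus, degree and positive weight. Write $\M_1=\Mct_1:=\M_{1,1}$, and for $j\geq1$ put
$$
\YY_j:=\operatorname{im}\bigl(i_!\colon H_c^\bullet(\M_j)\to H_c^\bullet(\Mct_j)\bigr).
$$

\begin{theorem}\label{thm:tails}
For every $w>0$ there is a degree preserving injection
$$
\bigoplus_{j}\,W_0H_c^\bullet\bigl(\Mct_{g-j,n+1}\bigr)\otimes\gr_w\YY_j
\hookrightarrow\gr_wH_c^\bullet(\Mct_{g,n}),
$$
where $j$ runs over the integers $1\leq j\leq g$ with $(g-j,n+1)$ stable.
\end{theorem}

\subsection{The range of nonvanishing}

Result (2) finds one end of the range of degrees in which $\Mct_g$ has cohomology. Our main application describes the whole range. We state it in ordinary cohomology, recalling that $H^i(\Mct_{g,n})$ is dual to $H_c^{6g-6+2n-i}(\Mct_{g,n})$.

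\begin{theorem}\label{thm:range}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\geq2$ and $g\geq2$. Then $H^i(\Mct_{g,n})\neq0$ if and only if $0\leq i\leq4g-6+2n$ and $i\neq1,3$.
\item[(b)] Let $g\geq9$. Then $H^i(\Mct_{g,1})\neq0$ if and only if $0\leq i\leq4g-4$ and $i\neq1,3,5$.
\item[(c)] Let $g\geq10$ and $i\neq7$. Then $H^i(\Mct_g)\neq0$ if and only if $0\leq i\leq4g-6$ and $i\neq1,3,5$.
\end{enumerate}
\end{theorem}

Nonvanishing in even degrees is known from the tautological ring, and the vanishing statements follow from known results on $\M_{g,n}$. The main point is that every remaining odd degree occurs. We are not able to decide whether $H^7(\Mct_g)$ vanishes; see Remark~\ref{rem:seven}.

These groups are also large. Let $\beta=1.3247\ldots$ be the real root of $t^3=t+1$.

\begin{theorem}\label{thm:growth}
There is a constant $c>0$ such that
$$
\dim H^i(\Mct_g)\geq c\,\beta^{i/4}
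\qquad\text{for all }g\geq10\text{ and }8\leq i\leq4g-6 .
$$
In particular, $\dim H_c^{2g+k}(\Mct_g)$ grows at least exponentially with $g$ for every $k\geq0$.
\end{theorem}

For comparison, exponential growth for all but finitely many $k$ was conjectured for $\M_g$ by Payne and Willwacher \cite{PW11}, and proved for $\A_g$ by Brown, Chan, Galatius and Payne \cite{BCGP}. For compact type there are no exceptional values of $k$. The case $k=1$ is notable, because both $H_c^{2g+1}(\M_g)$ and $H_c^{2g+1}(\A_g)$ have been suspected to vanish; see the introduction of \cite{BCGP}.

\subsection{Wheel classes and the extended Torelli map}

For $n\geq1$, put
$$
N_n:=\bigoplus_{g\geq0}\bigl(W_0H_c^\bullet(\Mct_{g,n})\bigr)^\vee ,
$$
where the genus zero term is $\QQ$ also for $n=1,2$. Pinching graphs together at the first marking makes $N_1$ a graded-commutative algebra and $N_n$ a module over it. The next theorem extends (3) to all degrees. Here $\grt$ is the Grothendieck--Teichm\"uller Lie algebra.

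\begin{theorem}\label{thm:free}
The algebra $N_1$ contains a polynomial algebra $P\cong\operatorname{Sym}(\grt^\vee)$, with the odd wheels among its generators, such that every $N_n$ is a free $P$-module. In particular, $N_n$ is free over $\QQ[W_3,W_5,W_7,\ldots]$.
\end{theorem}

Thus pinching wheels onto a nonzero weight zero class, of any degree, never kills it. To start this process in odd degree we use graphs with a triangle. Put
$$
\TT_j:=\operatorname{im}\bigl(H_c^\bullet(\M_{j,1})\to H_c^\bullet(\Mct_{j,1})\bigr),
\qquad\TT:=\bigoplus_{j\geq1}\TT_j .
$$

\begin{theorem}\label{thm:triangle}
Let $n\in\{0,1,2\}$ and $g\geq2$. The part of the graded exterior power $\bigwedge^{3-n}\TT$ of genus $g-1$ and degree $k-3$ is a subquotient of the mixed Hodge structure $H_c^k(\Mct_{g,n})$.
\end{theorem}

Bradford compares $\M_g$ and $\A_g$ in degree $2g$ through the extended Torelli morphism $\tau\colon\Mct_g\to\A_g$. From the next degree on, compact type has cohomology that comes from neither side.

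\begin{corollary}\label{cor:torelli}
Let $g\geq10$ and let $k$ be odd, with $2g+1\leq k\leq6g-15$. Then the images of
$$
H_c^k(\M_g)\xrightarrow{\ i_!\ }H_c^k(\Mct_g)\xleftarrow{\ \tau^*\ }H_c^k(\A_g)
$$
do not span $H_c^k(\Mct_g)$.
\end{corollary}

Several ideas below have precedents. Our insertion is modeled on the pre-Lie product in Kontsevich's graph complex \cite{Wil}. Pal and Payne \cite{PP} use a Hopf algebra action to bound the weight graded pieces of $H_c^\bullet(\A_g)$ from below. The proof of Theorem~\ref{thm:free} is a version of the freeness argument of Milnor and Moore \cite{MM}. Pikaart \cite{Pik} detected odd cohomology on $\Mb_g$ by attaching tails to a curve of genus one. Bergstr\"om and Wennink \cite{BW} have computed the cohomology of $\Mct_{g,n}$ for small $g$ and $n$.

\section{Background and Setup}

\subsection{Conventions}

We identify the cohomology of a Deligne--Mumford stack with that of its coarse space, and use the Koszul sign rule. We write $\Mb_1:=\Mb_{1,1}$ and $\partial\Mb_j:=\Mb_j\setminus\M_j$. The forgetful map $\pi\colon\Mct_{g,n+1}\to\Mct_{g,n}$ is proper. Let $\psi$ be the cotangent class at the last marking. Since $\pi_*(\psi\,\pi^*x)=(2g-2+n)x$,
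\begin{equation}\label{eq:forget}
x\mapsto\pi^*x\quad\text{and}\quad x\mapsto\psi\,\pi^*x\quad\text{are injective on }H^\bullet\text{ and on }H_c^\bullet .
\end{equation}

\subsection{Deligne's weight spectral sequence}

By a \emph{graph of type $(g,n)$} we mean a bridgeless stable graph of genus $g$ with $n$ legs. An orientation is an ordering of the edges up to even permutations. We write $\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)}$, and $\xi_e\colon\Mb_\Gamma\to\Mb_{\Gamma/e}$ for the map that glues the edge $e$. These spaces normalize the strata of $\Delta_{\mathrm{irr}}$ \cite[\S\S2.2 and 3.1]{Bra}.

Let $\D_{g,n}$ be the space of functions $x$ that assign to each oriented graph $\Gamma$ of type $(g,n)$ a rational singular cochain $x(\Gamma)$ on $\Mb_\Gamma$. We require $x$ to be compatible with isomorphisms and to change sign with the orientation. This is a double complex for the singular coboundary and
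$$
(\delta x)(\Gamma)=\sum_i(-1)^{i-1}\xi_{e_i}^*\,x(\Gamma/e_i),
$$
and its total cohomology is $H_c^\bullet(\Mct_{g,n})$. Replacing cochains by $H^w(\Mb_\Gamma)$ gives the bridgeless Getzler--Kapranov complex $\GK^w_{g,n}$, which computes $\gr_wH_c^\bullet(\Mct_{g,n})$.

Let $\B_{g,n}\subset\GK^0_{g,n}$ be the subcomplex of functions that vanish on graphs with a loop or a vertex of positive genus. It maps isomorphically to the reduced complex of \cite[Theorem~1.1]{Bra}, so
$$
H^\bullet(\B_{g,n})=W_0H_c^\bullet(\Mct_{g,n}).
$$
Viewing numbers as constant $0$-cochains, we have $\B_{g,n}\subset\D_{g,n}$. For $n=1,2$ we let $\Mb_{0,n}$ be a point and let $\B_{0,n}=\QQ$ be the functions on the graph with one vertex and no edges.

\begin{lemma}\label{lem:mhs}
Let $Z\subset Y$ be projective varieties. Suppose that each oriented graph $\Gamma$ with $k$ edges is assigned a rational combination $f(\Gamma)$ of morphisms $\Mb_\Gamma\to Y$, compatibly with isomorphisms and orientations. Suppose that for each $\Gamma$ with $k+1$ edges,
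$$
\sum_i(-1)^{i-1}f(\Gamma/e_i)\circ\xi_{e_i}
$$
is a combination of morphisms with image in $Z$. Then $y\mapsto(f(\Gamma)^*y)_\Gamma$ induces a morphism of mixed Hodge structures $H^l(Y,Z)\to H_c^{k+l}(\Mct_{g,n})$.
\end{lemma}

\begin{proof}
A relative cochain pulls back to zero along any morphism with image in $Z$, so relative cocycles give cocycles in $\D_{g,n}$. Moreover, $f$ and the displayed sums form a morphism from the complex of varieties $(\Mb_\Gamma)$ to the two-term complex $Z\to Y$. Deligne's mixed Hodge structures are functorial for such morphisms \cite[\S8]{Del}.
\end{proof}

\subsection{Gluing maps}

Let $\xi\colon\prod_s\Mb_{g_s,n_s}\to\Mb_{g,n}$ glue curves along a tree. It restricts to a proper map of compact type loci, and the nonseparating nodes of a glued curve are those of its pieces. Given graphs $\Gamma_s$ of type $(g_s,n_s)$, let $\bigvee\Gamma_s$ be obtained by joining them along the tree and contracting the edges of the tree. Pullback on $H_c^\bullet$ is then computed by
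\begin{equation}\label{eq:glue}
(\xi^*x)\bigl((\Gamma_s)_s\bigr)=x\Bigl(\bigvee\Gamma_s\Bigr)\Big|_{\prod_s\Mb_{\Gamma_s}} .
\end{equation}
The same formula holds for $\GK^w_{g,n}$.

\subsection{Known classes}

The class $\lambda_g$ vanishes on $\Delta_{\mathrm{irr}}$ and restricts to $\lambda_a\otimes\lambda_{g-a}$ on a separating divisor. The $\lambda_g$-formula \cite{FP} says that
$$
\int_{\Mb_{g,2}}\psi_1^a\psi_2^{2g-1-a}\lambda_g=\binom{2g-1}{a}b_g,
\qquad b_g=\int_{\Mb_{g,1}}\psi^{2g-2}\lambda_g>0 .
$$
The first integral equals $\int_{\Mb_{g,1}}\psi^a\kappa_{2g-2-a}\lambda_g$ for $a\leq2g-2$. For $g\geq2$ it also gives $\int_{\Mb_g}\kappa_r\kappa_{2g-3-r}\lambda_g=\bigl(\binom{2g-1}{r+1}-1\bigr)b_g$. Hence
\begin{equation}\label{eq:lk}
\lambda_g\kappa_r\neq0\ \text{ on }\Mb_{g,1}\text{ for }0\leq r\leq2g-2,
\quad\text{and on }\Mb_g\text{ for }0\leq r\leq2g-3 .
\end{equation}
From now on, read $\kappa_0$ as $1$.

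Put $\mathfrak g_j:=W_0H_c^{2j}(\M_j)$ for $j\geq2$. By \cite{CGP,Wil}, we have $\bigoplus_j\mathfrak g_j\cong\grt$, and the wheel $W_j$ is a nonzero functional on $\mathfrak g_j$ for odd $j\geq3$. By \cite{Bro}, $\grt$ contains a free Lie algebra with one generator in each odd genus at least $3$. In particular $\mathfrak g_j\neq0$ for $j=3,5$ and $j\geq7$. The map $i_!$ is injective on $\mathfrak g_j$ \cite[Theorem~6.1]{Bra}.

\begin{lemma}\label{lem:supply}
The space $\TT_j$ is nonzero in degree $2j+x$ in the following cases:
\begin{enumerate}
\item $j\geq1$, and $x$ is even with $2j-2\leq x\leq4j-4$;
\item $j=3$, $j=5$ or $j\geq7$, and $x\in\{0,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1$, use $H_c^2(\M_{1,1})$. For $j\geq2$, \eqref{eq:forget} shows that $\pi^*$ and $\psi\pi^*$ embed $\YY_j$ in $\TT_j$. This gives (2), since $\mathfrak g_j\subset\YY_j$. For $0\leq r\leq j-2$, the class $\lambda_j\lambda_{j-1}\kappa_1^r$ is nonzero on $\Mb_j$ and vanishes on every boundary divisor \cite{Fab,LX}. It therefore lifts to $H_c^{4j-2+2r}(\M_j)$, and the lift is nonzero in $\YY_j$. This gives (1).
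\end{proof}

\section{Higher weight compactly supported cohomology of $\Mct_{g,n}$}

\subsection{Inserting the top Hodge class}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Put $h=g-j$. Suppose that the vertex genera of a graph $\Gamma$ of type $(g,n)$ sum to $j$. Let $\Gamma^\flat$ be obtained by giving each vertex $v$ genus zero and $g(v)$ new legs. If $\Gamma$ has edges, then every vertex meets at least two of their ends, so $\Gamma^\flat$ is stable. If it has none, then $\Gamma^\flat$ is stable by hypothesis. For $a\in\B_{h,n+j}^{S_j}$, define $\mu(a)\in\GK^{2j}_{g,n}$ by
$$
\mu(a)(\Gamma)=a(\Gamma^\flat)\,\bigotimes_v\lambda_{g(v)}
$$
on these graphs, and by zero on all others. The numbering of the new legs does not matter, since $a$ is invariant.

We check that $\mu$ commutes with $\delta$. A loop contributes zero to $\delta\mu(a)(\Gamma)$, because the top Hodge class vanishes on $\Delta_{\mathrm{irr}}$. It also contributes zero to $\delta a(\Gamma^\flat)$, because its contraction has a vertex of positive genus. Contracting a nonloop edge $e$ preserves the sum of the vertex genera. It satisfies $(\Gamma/e)^\flat=\Gamma^\flat/e$, and $\xi_e^*$ takes the product of Hodge classes for $\Gamma/e$ to that for $\Gamma$. So $\delta\mu(a)=\mu(\delta a)$.

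Now pull back along the map $\Mct_{h,n+j}\times\M_{1,1}^{\,j}\to\Mct_{g,n}$ that attaches elliptic tails. The group $H_c^\bullet(\M_{1,1})=H^2(\Mb_{1,1})$ is spanned by $\lambda_1$, and the gluing map is $S_j$-invariant. We obtain a map
$$
\rho\colon\gr_{2j}H_c^{k+2j}(\Mct_{g,n})\longrightarrow W_0H_c^k(\Mct_{h,n+j})^{S_j}\otimes\lambda_1^{\otimes j}.
$$
By \eqref{eq:glue}, $\rho(x)$ is computed by evaluating $x$ on the graphs $\Gamma$ obtained from a graph $\Gamma_0$ of type $(h,n+j)$ by trading each of its last $j$ legs for one unit of genus. For $x=\mu(a)$, the value is zero unless all vertices of $\Gamma_0$ have genus zero. In that case $\Gamma^\flat=\Gamma_0$, and the product of Hodge classes restricts to $\lambda_1^{\otimes j}$. Thus $\rho\mu(a)=a\otimes\lambda_1^{\otimes j}$.
\end{proof}

\begin{corollary}\label{cor:kappa}
Let $j\geq1$, let $(h,n+1)$ be stable, and let $0\leq r\leq2j-2$. There is an injection
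$$
W_0H_c^k(\Mct_{h,n+1})\hookrightarrow\gr_{2j+2r}H_c^{k+2j+2r}(\Mct_{h+j,n}).
$$
\end{corollary}

\begin{proof}
Let $\pi_s\colon\Mct_{h,n+j}\to\Mct_{h,n+1}$ keep the first $n$ markings and the marking $n+s$. Let $\Delta$ be the common section of these maps given by attaching a fixed rational curve at the last marking; for $j=1$ it is the identity. Send a class $a$ to $\kappa_r\cdot\mu(\tilde a)$, where $\tilde a=\frac1j\sum_s\pi_s^*a$.

Restrict this class to $\Mct_{h,n+1}\times\Mct_{j,1}$, take the component of weight zero on the first factor, and map the second factor to $H^\bullet(\Mb_{j,1})$. The last step evaluates on the graph with no edges. By \eqref{eq:glue}, and since $\kappa_r$ restricts to $\kappa_r\otimes1+1\otimes\kappa_r$ for $r\geq1$, the result is
\begin{equation}\label{eq:detect}
\Delta^*\tilde a\otimes\lambda_j\kappa_r=a\otimes\lambda_j\kappa_r .
\end{equation}
This determines $a$, by \eqref{eq:lk}.
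\end{proof}

\subsection{Inserting an arbitrary class}

Fix $j\geq1$. Call a graph $\Gamma$ of type $(h+j,n)$ \emph{special} if it has exactly one vertex of positive genus, and that genus is $j$. Let $\Gamma^*$ be obtained by giving this vertex genus zero and a new leg $*$. Let $p_\Gamma\colon\Mb_\Gamma\to\Mb_j$ be the projection to the corresponding factor, followed by the forgetful map. For $j=1$ this is the $j$-invariant. Given $a\in\B_{h,n+1}$, whose last leg is called $*$, and a cochain $y$ on the pair $(\Mb_j,\partial\Mb_j)$, define $\iota_y(a)\in\D_{h+j,n}$ by
$$
\iota_y(a)(\Gamma)=
\begin{cases}
a(\Gamma^*)\,p_\Gamma^*y&\text{if $\Gamma$ is special},\\
0&\text{otherwise}.
\end{cases}
$$

\begin{lemma}\label{lem:iota}
The operation $\iota$ induces a morphism of mixed Hodge structures
$$
H^k(\B_{h,n+1})\otimes H_c^l(\M_j)\longrightarrow H_c^{k+l}(\Mct_{h+j,n}).
$$
\end{lemma}

\begin{proof}
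Suppose that $\Gamma/e$ is special. If $\Gamma$ is special too, then $e$ is not a loop, $(\Gamma/e)^*=\Gamma^*/e$, and $p_{\Gamma/e}\circ\xi_e=p_\Gamma$. If $\Gamma$ is not special, then $e$ is a loop or joins two vertices of positive genus, so $p_{\Gamma/e}\circ\xi_e$ has image in $\partial\Mb_j$. Conversely, if $\Gamma$ is special and $\Gamma/e$ is not, then $e$ is a loop and $a(\Gamma^*/e)=0$. Hence $\delta\iota_y(a)=\iota_y(\delta a)$, and $\iota$ passes to cohomology. When $\delta a=0$, the same cases verify the hypothesis of Lemma~\ref{lem:mhs} for $f(\Gamma)=a(\Gamma^*)p_\Gamma$.
\end{proof}

For the generator $1\in\B_{0,2}$, the class $\iota_y(1)\in H_c^\bullet(\Mct_{j,1})$ is $\pi^*i_!y$. When $j=1$ we read $\pi$ as the identity.

We next restrict these classes to the boundary. For $g=g_1+g_2$, we use two maps
$$
\xi\colon\Mb_{g_1,n+1}\times\Mb_{g_2,1}\to\Mb_{g,n},
\qquad
\xi_1\colon\Mb_{g_1,n}\times\Mb_{g_2,1}\to\Mb_{g,n}.
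$$
The map $\xi$ glues the last markings. The map $\xi_1$, defined for $n\geq1$, joins the first markings to a three-pointed rational curve, whose remaining point becomes the first marking. In both cases $\Gamma_1\vee\Gamma_2$ is obtained by identifying a vertex of $\Gamma_1$ with a vertex of $\Gamma_2$.

Given $a\in\B_{h,n+1}$, consider the function $(\Gamma_1,\Gamma_2)\mapsto a(\Gamma_1\vee\Gamma_2)$ on pairs of graphs, one of which carries the extra leg $*$. Call this function $a'$ when $*$ lies on $\Gamma_1$, and $a''$ when $*$ lies on $\Gamma_2$. Each is an element of a sum of tensor products of complexes $\B$, and is a cocycle if $a$ is.

\begin{lemma}\label{lem:restrict}
The pullback of $\iota_y(a)$ along $\xi$, or along $\xi_1$, is
$$
(\iota_y\otimes1)(a')+(1\otimes\iota_y)(a''),
$$
up to Koszul signs, which are trivial when $y$ has even degree.
\end{lemma}

\begin{proof}
By \eqref{eq:glue}, the pullback vanishes on $(\Gamma_1,\Gamma_2)$ unless $\Gamma_1\vee\Gamma_2$ is special. If both of the identified vertices have positive genus, then $\Mb_{\Gamma_1}\times\Mb_{\Gamma_2}$ maps into $\partial\Mb_j$, and the pullback vanishes again. Otherwise one of the two graphs is special and the other has only vertices of genus zero. These two cases give the two terms.
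\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Choose a graded subspace $Y_j\subset\gr_wH_c^\bullet(\M_j)$ that maps isomorphically to $\gr_w\YY_j$. We show that $\iota$ is injective on $\bigoplus_jH^\bullet(\B_{g-j,n+1})\otimes Y_j$. Let $x=\sum x_j$ be a nonzero element, and let $m$ be the least index with $x_m\neq0$.

Pull back the image of $x$ along $\xi$, with $g_2=m$, and take the component in $\gr_0\otimes\gr_w$. In Lemma~\ref{lem:restrict}, the first term lies in $\gr_w\otimes\gr_0$, so it does not contribute. The second term vanishes for $j>m$. For $j=m$ we have $a''=a\otimes1$. The component is therefore $(1\otimes\pi^*i_!)(x_m)$ up to Koszul signs, and this is nonzero by \eqref{eq:forget}.
\end{proof}

\section{Weight zero compactly supported cohomology of $\Mct_{g,n}$}

Fix $n\geq1$. The space $N_n$ is the homology of the complex of loopless bridgeless graphs with vertices of genus zero, under edge contraction. Given a graph with one leg and a graph with $n$ legs, identify the vertices that carry their first legs and keep one of those two legs. This operation is associative, graded-commutative and compatible with contraction. It defines the algebra structure on $N_1$ and the module structure on $N_n$. By \eqref{eq:glue}, these structures are transpose to $\xi_1^*$.

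Define $\pi^*\colon\B_{h,n}\to\B_{h,n+1}$ as follows. The value $(\pi^*a)(\Gamma)$ is the value of $a$ on $\Gamma$ with the leg $*$ removed, or zero if that graph is unstable. For $h=0$ we take the identity of $\QQ$. This is a chain map, because the contractions of the two edges at a bivalent vertex cancel. For $y\in\mathfrak g_j$, Lemma~\ref{lem:iota} shows that $a\mapsto\iota_y(\pi^*a)$ preserves weight zero. Let
$$
D_y\colon N_n\longrightarrow N_n
$$
be its transpose. It lowers the genus by $j$ and the degree by $2j$.

\begin{lemma}\label{lem:leibniz}
For $z\in N_1$ and $m\in N_n$, we have $D_y(zm)=D_y(z)\,m+z\,D_y(m)$. If $z$ has genus $j$, then $D_y(z)=\langle\pi^*i_!y,z\rangle$.
\end{lemma}

\begin{proof}
Removing the leg $*$ commutes with pinching at the first leg. So, for the map $\xi_1$, we have $(\pi^*a)'=(\pi^*\otimes1)\xi_1^*a$ and $(\pi^*a)''=(1\otimes\pi^*)\xi_1^*a$. The first assertion is now the transpose of Lemma~\ref{lem:restrict}. The second is the transpose of $\iota_y(1)=\pi^*i_!y$.
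\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The map $\pi^*i_!$ is injective on each $\mathfrak g_j$. We can therefore choose a homogeneous basis $y_1,y_2,\ldots$ of $\bigoplus_j\mathfrak g_j$, in order of nondecreasing genus, and classes $z_s\in N_1$ of the same genus and degree as $y_s$, such that
$$
\langle\pi^*i_!y_s,z_t\rangle=\delta_{st}.
$$
An odd wheel with a leg at its hub is a cycle, since contracting any edge produces a double edge. It is a nonzero functional on $\mathfrak g_j$, so we may include these wheels among the $z_s$.

Write $D_s=D_{y_s}$. By Lemma~\ref{lem:leibniz} and the ordering by genus, $D_s(z_s)=1$ and $D_s(z_t)=0$ for $t<s$. Hence $D_s$ descends to $\overline N=N_n/(z_1,\ldots,z_{s-1})N_n$, where it is locally nilpotent and satisfies $D_sz_s-z_sD_s=1$. Suppose that $m\in\overline N$ is nonzero and $z_sm=0$. Taking $r$ maximal with $D_s^rm\neq0$, we get
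$$
0=D_s^{r+1}(z_sm)=(r+1)D_s^rm,
$$
a contradiction. So $z_1,z_2,\ldots$ is a regular sequence on $N_n$.

The $z_s$ have positive genus and even degree, and $N_n$ is finite dimensional in each genus. Lifts of a homogeneous basis of $N_n/(z_1,z_2,\ldots)N_n$ generate $N_n$ over $P=\QQ[z_1,z_2,\ldots]$. By regularity, the free module on these lifts has the same Hilbert series as $N_n$. Thus $N_n$ is free. The case $n=1$ shows that $P$ embeds in $N_1$.
\end{proof}

Define integers $u_m$ by
$$
\sum_mu_mt^m=\frac1{1-t^3-t^5-t^7-\cdots}=\frac{1-t^2}{1-t^2-t^3}.
$$
Then $u_5=u_6=u_7=1$ and $u_m=u_{m-2}+u_{m-3}$ for $m\geq3$. So $u_m\geq\beta^{m-7}$ for $m\geq5$. By \cite{Bro} and the Poincar\'e--Birkhoff--Witt theorem, the genus $m$ part of $P$ has dimension at least $u_m$.

\begin{corollary}\label{cor:propagate}
For $n\geq1$ and $m\geq0$, if $W_0H_c^k(\Mct_{h,n})\neq0$, then
$$
\dim W_0H_c^{k+2m}(\Mct_{h+m,n})\geq u_m .
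$$
\end{corollary}

\section{Triangle classes}

There are two kinds of loopless graph of type $(1,3)$ with vertices of genus zero. The graphs with two vertices have an odd automorphism. The triangle, with one leg at each vertex, has no nontrivial automorphism. Thus $W_0H_c^\bullet(\Mct_{1,3})$ is spanned by a class $t$ of degree three, and $S_3$ acts on $t$ by the sign character. For $n\in\{0,1,2\}$, put $q=3-n$. Given $j_1,\ldots,j_q\geq1$ with sum $g-1$, we have a gluing map
$$
\chi\colon\Mct_{1,3}\times\prod_{s=1}^q\Mct_{j_s,1}\longrightarrow\Mct_{g,n}.
$$
Taking the Künneth component in $H_c^3(\Mct_{1,3})$, and summing over all $(j_s)$, gives a morphism of mixed Hodge structures
$$
\chi^*\colon H_c^k(\Mct_{g,n})\longrightarrow H_c^3(\Mct_{1,3})\otimes\bigoplus_{(j_s)}H_c^{k-3}\Bigl(\prod_s\Mct_{j_s,1}\Bigr).
$$
Theorem~\ref{thm:triangle} follows from the next proposition, in which we identify the exterior power with the antisymmetric tensors.

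\begin{proposition}\label{prop:triangle}
The image of $\chi^*$ contains $t\otimes\bigl(\bigwedge^q\TT\bigr)$ in genus $g-1$ and degree $k-3$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the triangle with $q$ vertices of genera $j_1,\ldots,j_q$ without legs, and $n$ vertices of genus zero with one leg each. Fix an orientation. Put $Y=\prod_s\Mb_{j_s,1}$, and let $Z$ be the complement of $\prod_s\M_{j_s,1}$. Forgetting one of the two points on each curve of positive genus gives a map $p\colon\Mb_\Theta\to Y$. For an oriented graph $\Gamma$, set
$$
f(\Gamma)=\sum_{\phi\colon\Gamma\cong\Theta}\operatorname{sgn}(\phi)\;p\circ\phi ,
$$
where $\operatorname{sgn}(\phi)$ compares the orientations.

Suppose that $\Gamma/e\cong\Theta$. The vertices of genus zero in $\Theta$ are trivalent, so $e$ is contracted to a vertex of positive genus. Either $e$ is a loop, or, since it is not a bridge, it joins two bivalent vertices. In the second case both vertices have positive genus, by stability. In either case $p\circ\phi\circ\xi_e$ has image in $Z$. Lemma~\ref{lem:mhs} now gives a morphism of mixed Hodge structures
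$$
\theta\colon H_c^{k-3}\Bigl(\prod_s\M_{j_s,1}\Bigr)\longrightarrow H_c^k(\Mct_{g,n}).
$$

We compute $\chi^*\theta(y)$ by \eqref{eq:glue}. Consider graphs $\Gamma_0,\Gamma_1,\ldots,\Gamma_q$, with $\Gamma_0$ of type $(1,3)$, such that $\bigvee\Gamma_s\cong\Theta$. Since $\Theta$ has a single cycle, exactly one of these graphs has edges.

Suppose first that it is $\Gamma_s$ with $s\geq1$. Then $\Gamma_0$ is a vertex of genus one, and it merges with all the other tails and legs. If $n\geq1$, this produces a leg on a vertex of positive genus, which $\Theta$ does not have. If $n=0$, the curve at this vertex has at least two components of positive genus, so it maps into $Z$. In neither case is there a contribution.

So $\Gamma_0$ is the triangle and the other graphs have no edges. The isomorphisms $\phi$ then correspond to the permutations $\sigma\in S_q$ that match the genera. Each edge is opposite a vertex, so $\operatorname{sgn}(\phi)=\operatorname{sgn}(\sigma)$. Attaching a three-pointed rational curve and then forgetting either new point is the identity of $\Mb_{j,1}$. Hence the restriction of $p\circ\phi$ is the permutation $\sigma$ of the factors. We conclude that
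$$
\chi^*\theta(y)=\pm\,t\otimes\sum_{\sigma\in S_q}\operatorname{sgn}(\sigma)\,\sigma^*\bar y ,
$$
where $\bar y$ is the image of $y$ in $\TT^{\otimes q}$.
\end{proof}

Nonzero classes $\sigma_3\in\mathfrak g_3$ and $\sigma_5\in\mathfrak g_5$ pull back to weight zero classes in $\TT$. Using $t$ itself, and Proposition~\ref{prop:triangle} for $\sigma_3$ and for $\sigma_3\wedge\sigma_5$, we obtain
\begin{equation}\label{eq:seeds}
W_0H_c^{2h+1}(\Mct_{h,n+1})\neq0\qquad\text{for }(h,n)=(1,2),\ (4,1),\ (9,0).
\end{equation}

\begin{remark}
Bradford asks for injections from weight zero cohomology into the cohomology of the reduced weight two complex $\overline{\GK}{}^{\,bl,2}_{g,n}$ \cite[end of \S5]{Bra}. By \cite[Theorem~1.2]{Bra}, this cohomology is isomorphic to the kernel of our map $\rho$ for $j=1$. When $n=0$ and all $j_s\geq2$, the classes $\theta(y)$ lie in this kernel, because splitting off an elliptic tail from a vertex of $\Theta$ leads into $Z$. Take two tails in $\pi^*\grt$ and one in $\psi\pi^*\grt$. Then Proposition~\ref{prop:triangle} gives an injection of the genus $g-1$ part of $\bigwedge^2\grt\otimes\grt$ into $H^{2g+3}(\overline{\GK}{}^{\,bl,2}_g)$. We do not obtain a full description of this complex.
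\end{remark}

\section{Comparing $\Mct_{g,n}$ with $\M_{g,n}$ and $\A_g$}

\subsection{Vanishing}

Let $\M^{rt}_{h,m}$ denote the moduli space of curves with rational tails.

\begin{lemma}\label{lem:open}
The following groups vanish:
\begin{enumerate}
\item $H^1(\M_{h,m})$ for $h\geq1$;
\item $H^3(\M_{h,m})$ for $h\geq1$ and $m\leq2$;
\item $H^3(\M^{rt}_{h,m})$ for $h\geq2$;
\item $H^5(\M_{h,m})$ for $h\geq9$ and $m\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $H^1(\Mb_{h,m})$ vanishes and the boundary divisors are linearly independent \cite{AC}.

Let $\operatorname{Mod}_h^1$ be the mapping class group of a genus $h$ surface with one boundary component. By \cite[Theorems~B and~6.1]{GKRW}, $H_d(\operatorname{Mod}_h^1,\operatorname{Mod}_{h-1}^1)=0$ for $3d\leq2h-1$, and $H_3(\operatorname{Mod}_4^1)=0$. The stable homology vanishes in odd degrees \cite{MW}. Hence $H^3(\operatorname{Mod}_h^1)=0$ for $h\geq4$, and $H^5(\operatorname{Mod}_h^1)=0$ for $h\geq9$. By (1) and the Gysin sequence, the same holds for $\M_{h,1}$. It holds for $\M_h$ too, since pullback to the universal curve is injective. This proves (4). We also have $H^3(\M_{h,1})=0$ for $h=2,3$ \cite{Loo,BW}.

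Let $h\geq2$, and let $V$ be the local system on $\M_h$ given by $H^1$ of the curve. The groups $H^3(\M_h)$ and $H^2(\M_h;V)$ are summands of $H^3(\M_{h,1})$, so they vanish. We have $H^1(\M_h;V^{\otimes2})=0$, by \cite[\S5]{Hain} for $h\geq3$ and by \cite{Wat} for $h=2$. Odd tensor powers of $V$ have no invariants.

The map $\M^{rt}_{h,m}\to\M_h$ is smooth and proper. Its fiber is an iterated blowup of $C^m$ along diagonals \cite{FM}. So its $q$th direct image is a sum of local systems $V^{\otimes p}$ with $p\leq q$ and $p\equiv q\pmod 2$. The Leray spectral sequence now gives (3).

Finally, $\M_{h,2}$ is the complement of a section $\M_{h,1}\to\M^{rt}_{h,2}$ of the forgetful map. Pushforward along a section is injective, so $H^3(\M^{rt}_{h,2})\to H^3(\M_{h,2})$ is onto. This proves (2) for $h\geq2$. For $h=1$ and $m\leq2$, the space $\M_{1,m}$ is affine of dimension at most two.
\end{proof}

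\begin{proposition}\label{prop:vanish}
Let $g\geq2$. Then $H^i(\Mct_{g,n})=0$ for $i>4g-6+2n$ and for $i=1,3$. If $n\leq1$ and $g\geq9$, it also vanishes for $i=5$.
\end{proposition}

\begin{proof}
We have $H_c^k(\M_{h,m})=0$ for $k<2h$ \cite[Proposition~2.1]{BFP}. Stratifying by dual trees gives $H_c^k(\Mct_{g,n})=0$ for $k<2g$, which is the first assertion.

For the others we use a coarser decomposition. Define the \emph{reduced tree} of a curve by contracting every edge of its dual tree that joins two vertices of genus zero. The curves with reduced tree $T$ form a smooth locally closed substack $S_T$ of codimension $|E(T)|$. It is the quotient by $\operatorname{Aut}(T)$ of
$$
\prod_{g(v)>0}\M_{g(v),n(v)}\times\prod_{g(v)=0}\Mb_{0,n(v)} .
$$
When a curve specializes out of $S_T$, either the number of components of positive genus increases, or it stays the same and the total number of special points on those components decreases. So there is a filtration by closed substacks whose layers are disjoint unions of the $S_T$. Those with just one vertex of positive genus make up the open substack $\M^{rt}_{g,n}$. By the Gysin sequences, $H^i(\Mct_{g,n})$ vanishes if $H^i(\M^{rt}_{g,n})$ does and $H^{i-2|E(T)|}(S_T)=0$ for all the remaining trees.

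The spaces $\Mb_{0,m}$ have no odd cohomology. So Lemma~\ref{lem:open}(1) gives $H^1(S_T)=0$ for all $T$, and it gives $H^1(\M_{g,n}^{rt})=0$. Together with Lemma~\ref{lem:open}(3), this settles $i=1,3$. For $i=5$ and $n\leq1$, we have $\M^{rt}_{g,n}=\M_{g,n}$, and Lemma~\ref{lem:open}(4) applies. The only other groups to consider are $H^3(\M_{h,1}\times\M_{g-h,n+1})$, and these vanish by Lemma~\ref{lem:open}(1) and (2).
\end{proof}

\begin{remark}\label{rem:seven}
For $g\geq12$, the same argument shows that
$$
\dim H^7(\Mct_g)\leq\sum_{h=1}^{8}\dim H^5(\M_{h,1}).
$$
So this group has bounded dimension. We have not determined which of the classes on the right survive.
\end{remark}

\subsection{Nonvanishing}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The vanishing is Proposition~\ref{prop:vanish}. By \eqref{eq:forget}, if $H^i(\Mct_{g,n})\neq0$, then $H^i$ and $H^{i+2}$ of $\Mct_{g,n+1}$ are nonzero. It therefore suffices to treat even $i$ for $n=0$, and odd $i$ for $n\leq2$.

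By \eqref{eq:lk}, the class $\lambda_g\kappa_r$, supported on the graph with no edges, is a nonzero class in $\gr_{2g+2r}H_c^{2g+2r}(\Mct_g)$ for $0\leq r\leq2g-3$. This gives all even degrees.

For the odd degrees, duality reduces us to proving that
\begin{equation}\label{eq:goal}
H_c^{2g+1+x}(\Mct_{g,n})\neq0\qquad\text{for all even }x\in[0,\,4g-16+4n].
\end{equation}
Below, intervals stand for the even integers that they contain. Let $h=9,4,1$ for $n=0,1,2$ respectively. Applying Corollary~\ref{cor:kappa} to \eqref{eq:seeds} proves \eqref{eq:goal} for
$$
x\in[0,\,4(g-h)-4].
$$
For $n=2$ this is the whole range.

For the remaining values we use Theorem~\ref{thm:triangle}. Nonzero classes in $\TT_{j_s}$ of degrees $2j_s+x_s$, with distinct genera $j_s$ summing to $g-1$, have nonzero exterior product. They prove \eqref{eq:goal} for $x=\sum x_s$. Lemma~\ref{lem:supply} supplies such classes. In particular, it allows every $x_s\in[0,8]$ in genus three.

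Let $n=1$, so that $[0,4g-20]$ is already covered. The genera $(1,g-2)$ cover $[2g-6,4g-12]$. Since $g\geq9$, there is no gap.

Let $n=0$, so that $[0,4g-40]$ is already covered. The genera $(1,3,g-5)$ cover $[2g-12,4g-16]$. This leaves no gap when $g\geq13$. For $g=10$ and $g=12$, the same genera also cover $[0,10]$, which fills the gap. For $g=11$, only $x=6,8$ remain, and they are covered by the genera $(2,3,5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Write $4g-6-i=\epsilon+2r$ with $\epsilon\in\{0,1\}$. Put $j=\lceil(r+2)/2\rceil$ and $h=g-j$. Then $r\leq2j-2$. Also $4j\leq2r+6\leq4g-i$, so $h\geq i/4$.

Suppose that $i\geq56$, so that $h\geq14$. Apply Corollary~\ref{cor:propagate} to $1\in N_1$ if $\epsilon=0$, and to the genus nine class of \eqref{eq:seeds} if $\epsilon=1$. Together with Corollary~\ref{cor:kappa}, this gives
$$
\dim H^i(\Mct_g)=\dim H_c^{2g+\epsilon+2r}(\Mct_g)
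\geq\dim W_0H_c^{2h+\epsilon}(\Mct_{h,1})\geq u_{h-9\epsilon}\geq\beta^{i/4-16}.
$$
For $8\leq i<56$ the dimension is at least one, by Theorem~\ref{thm:range}. So we may take $c=\beta^{-16}$.
\end{proof}

\subsection{The extended Torelli map}

\begin{proof}[Proof of Corollary~\ref{cor:torelli}]
Take $n=0$. We claim that $\chi^*$ is nonzero on $H_c^k(\Mct_g)$ and vanishes on both images.

The proof of \eqref{eq:goal} produced a class in each of the degrees in question. For the classes from Proposition~\ref{prop:triangle}, $\chi^*$ is nonzero by construction. The others come from Corollary~\ref{cor:kappa}, applied to a class $a$ on $\Mct_{9,1}$ that restricts to $t\otimes\sigma_3\otimes\sigma_5$. By \eqref{eq:detect}, their restriction to the locus with tails of genera $3$, $5$ and $g-9$ has a nonzero component along $t$. So $\chi^*$ is nonzero on these too.

The image of $\chi$ is disjoint from $\M_g$, so $\chi^*i_!=0$. The composite $\tau\circ\chi$ factors through the proper map $\Mct_{1,3}\to\M_{1,1}$ on the first factor. Since $H_c^3(\M_{1,1})=0$, we also have $\chi^*\tau^*=0$.
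\end{proof}

\begin{thebibliography}{GKRW19}

\bibitem[AC98]{AC} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

\bibitem[BFP24]{BFP} J.~Bergstr\"om, C.~Faber, and S.~Payne, \emph{Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves}, Ann. of Math. 199 (2024).

\bibitem[BW26]{BW} J.~Bergstr\"om and T.~Wennink, \emph{Deligne's weight spectral sequence and tautological cohomology of the moduli space of curves}, arXiv:2603.26962.

\bibitem[Bra26]{Bra} A.~Bradford, \emph{Low-weight compactly supported cohomology of $\Mct_{g,n}$ and the extended Torelli morphism}, arXiv:2610.22809.

\bibitem[Bro12]{Bro} F.~Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012).

\bibitem[BCGP24]{BCGP} F.~Brown, M.~Chan, S.~Galatius, and S.~Payne, \emph{Hopf algebras in the cohomology of $\A_g$, $\mathrm{GL}_n(\mathbb Z)$, and $\mathrm{SL}_n(\mathbb Z)$}, arXiv:2405.11528.

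\bibitem[CGP21]{CGP} M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\M_g$}, J. Amer. Math. Soc. 34 (2021).

\bibitem[Del74]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[Fab99]{Fab} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem[FP03]{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture}, Ann. of Math. 157 (2003).

\bibitem[FM94]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[GKRW19]{GKRW} S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES 130 (2019).

\bibitem[Hai95]{Hain} R.~Hain, \emph{Torelli groups and geometry of moduli spaces of curves}, in Current topics in complex algebraic geometry, MSRI Publ. 28, 1995.

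\bibitem[LX09]{LX} K.~Liu and H.~Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. 83 (2009).

\bibitem[Loo93]{Loo} E.~Looijenga, \emph{Cohomology of $\M_3$ and $\M_3^1$}, Contemp. Math. 150 (1993).

\bibitem[MW07]{MW} I.~Madsen and M.~Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).

\bibitem[MM65]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[PP26]{PP} U.~Pal and S.~Payne, \emph{A Hopf algebra action on the cohomology of moduli of abelian varieties}, arXiv:2611.25187.

\bibitem[PW24]{PW11} S.~Payne and T.~Willwacher, \emph{Weight 11 compactly supported cohomology of moduli spaces of curves}, Int. Math. Res. Not. (2024).

\bibitem[Pik95]{Pik} M.~Pikaart, \emph{An orbifold partition of $\overline M{}_g^n$}, in The moduli space of curves, Progr. Math. 129, 1995.

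\bibitem[Wat18]{Wat} T.~Watanabe, \emph{On the completion of the mapping class group of genus two}, J. Algebra 501 (2018).

\bibitem[Wil15]{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015).

\end{thebibliography}

\end{document}
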